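\documentclass{llncs}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\tm}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SigmaI}{\Sigma_I}
\newcommand{\SigmaO}{\Sigma_O}
\newcommand{\delaygame}[1]{\Gamma\!_{f}(#1)}
\newcommand{\best}{\mathrm{best}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\exptime}{\mathbf{EXPTIME}}
\newcommand{\twoexp}{\mathbf{2EXPTIME}}

\title{Tight Bounds for Games with Costs and Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
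We determine how much lookahead is needed in delay games whose winning conditions are given by parity automata with costs. For $n$ states and $k$ colors, the answer is $2^{\Theta(n\log k)}$. The best previous bounds were $2^{\Omega(n)}$ and $2^{\bigo(n^3k^2)}$, with $2^{\bigo(n^2k)}$ in the absence of costs. The winner can be determined in time $2^{\bigo(n\log k)}$, which is optimal up to the constant in the exponent when $k$ is linear in $n$.

Furthermore, we close the exponential gaps for more succinct conditions. For deterministic Streett, Rabin, and Muller automata, lookahead $2^{\bigo(n\log n)}$ suffices and the winner can be determined in exponential time. For finitary Streett automata and Streett automata with costs, doubly-exponential lookahead is necessary and the problem is 2EXPTIME-complete. Hence, neither succinctness nor costs make delay games harder than they are for parity conditions, but their combination does.
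\end{abstract}

\section{Introduction}
\label{sec_intro}

In an infinite game, two players build an infinite word letter by letter, and an automaton decides who has won. We study two extensions of this model of reactive synthesis. One of the players may postpone her moves, and the automaton may demand that requests are answered with bounded cost. The basic questions are how far she has to look ahead and how hard it is to find the winner.

\paragraph*{Delay Games}
Delay games go back to Hosch and Landweber~\cite{HL72}. Holtmann, Kaiser, and Thomas~\cite{HKT12} proved that doubly-exponential lookahead suffices for deterministic parity automata. Klein and Zimmermann~\cite{KZ16} lowered this to $2^{n^2k+1}$ for $n$ states and $k$ colors (see also~\cite[Proposition~2]{Z22}). They also gave a lower bound of $2^{\Omega(n)}$ and showed that determining the winner is $\exptime$-complete, with hardness already for safety automata.

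For Streett, Rabin, and Muller automata, a translation into parity automata gives doubly-exponential upper bounds on both lookahead and running time. Whether these can be improved is asked in~\cite{Z17,Z22,WZ22}. Winter and Zimmermann~\cite{WZ22} showed that they cannot be for \emph{weak} Muller automata, whose acceptance depends on the states visited at least once. They expected Muller conditions to be harder than parity conditions as well.

\paragraph*{Delay Games with Costs}
Finitary conditions~\cite{CHH09} bound the time between a request and its response, and conditions with costs~\cite{FZ14} bound the cost incurred in between. Zimmermann~\cite{Z17} introduced them to delay games. His main result is that, for parity automata with costs, lookahead $2^{2n^3k^2+1}$ suffices and determining the winner is $\exptime$-complete. For Streett automata with costs, he obtained doubly-exponential upper bounds. He matched the one on the lookahead only for strategies of optimal cost and left the general case open.

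\paragraph*{Our Contribution}
Table~\ref{tab_results} compares our bounds with the best earlier ones known to us.

\begin{table}
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\toprule
Condition & Lookahead, before & Lookahead, here & Winner, here\\
\midrule
parity & $2^{\Omega(n)}$ to $2^{\bigo(n^2k)}$ & $k^{\Theta(n)}$ & time $k^{\bigo(n)}$\\
parity with costs & $2^{\Omega(n)}$ to $2^{\bigo(n^3k^2)}$ & $k^{\Theta(n)}$ & time $k^{\bigo(n)}$\\
Streett, Rabin, Muller & exp.\ to doubly-exp. & $n^{\Theta(n)}$ & $\exptime$-complete\\
Streett with costs & exp.\ to doubly-exp. & doubly-exp. & $\twoexp$-complete\\
\bottomrule
\end{tabular}
\medskip
\caption{Worst-case bounds for deterministic automata with $n$ states and $k$ colors. For Muller automata, completeness refers to conditions given by Boolean formulas or circuits. The upper bounds in the last row are from~\cite{Z17}.}
\label{tab_results}
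\end{table}

First, we show that lookahead, running time, and the cost of a winning strategy are all bounded by $k^{\bigo(n)}$ for parity automata with costs (Theorem~\ref{thm_costs}). Earlier reductions to delay-free games~\cite{HKT12,KZ16,Z17,WZ20} classify a block of input letters by its effect on every single state, which makes the exponent at least quadratic. In our reduction, the delaying player only ever chooses between two sets of candidates, so two sets are all that a pumping argument has to preserve. Paz's bound on products of stochastic matrices~\cite{Paz65} similarly rests on following pairs of sets.

Second, we prove the same bounds on lookahead and running time for Muller automata, where $k\le n$ is now the height of the Zielonka tree (Theorem~\ref{thm_muller}). This answers the question of~\cite{Z22,WZ22}, contrary to the expectation stated in~\cite{WZ22}. The memory needed for the Muller condition is still exponential, but we update it only between blocks, so it does not enter the pumping argument.

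Third, we give matching lower bounds. Lookahead and cost $k^{\Omega(n)}$ are necessary throughout the range $2\le k\le n$ (Theorem~\ref{thm_lower}), and no algorithm runs in time $2^{o(n\log n)}$ (Theorem~\ref{thm_time}).

Fourth, we show that the upper bounds of~\cite{Z17} for Streett automata with costs are tight, already for finitary Streett automata (Theorems~\ref{thm_streettlookahead} and~\ref{thm_streetthard}).

\section{Definitions}
\label{sec_defs}

We write $[m]=\set{1,\ldots,m}$, and logarithms are binary. The \emph{reward order}~\cite{VJ00} on $\nats$ is $\cdots\sqsubseteq3\sqsubseteq1\sqsubseteq0\sqsubseteq2\sqsubseteq4\sqsubseteq\cdots$. The following properties are immediate.

\begin{remark}
\label{rem_reward}
\begin{enumerate}
\item If $p\sqsubseteq p'$, then $\max\set{p,c}\sqsubseteq\max\set{p',c}$ for every $c$.
\item If $p\sqsubseteq p'$, and $p>p'$ or $p'$ is odd, then $p$ is odd and $p\ge p'$.
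\item If two bounded sequences satisfy $p_i\sqsubseteq p_i'$ for almost all $i$ and $\limsup p_i$ is even, then $\limsup p_i'$ is even.
\end{enumerate}
\end{remark}

\subsection{Automata}

All automata are deterministic and complete. An automaton $\aut$ has a set $Q$ of $n$ states, an alphabet $\Sigma=\SigmaI\times\SigmaO$, an initial state $q_I$, and a transition function $\delta$. Its language $L(\aut)$ consists of the infinite words whose run is accepting.

A \emph{parity automaton with costs} has a coloring $\Omega\colon Q\to[k]$, and some of its transitions are marked as \emph{increments}. A position of a run with odd color raises a \emph{request}. The request stays \emph{open} until it is \emph{answered} by the next position with a larger even color. Its \emph{cost-of-response} is the number of increments taken while it is open, and $\infty$ if it is never answered. The \emph{cost} of a run is the limit superior of these values, and $0$ if there are only finitely many requests. A run is accepting if its cost is finite.

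Without increments, we obtain the classical parity condition: the largest color seen infinitely often is even. If all transitions are increments, we obtain the \emph{finitary} parity condition. For every choice of increments, the finitary condition implies acceptance, and acceptance implies the classical condition. Neighboring colors of equal parity can be merged, so we assume $2\le k\le n+1$.

A \emph{Streett automaton with costs} has pairs $(Q_j,P_j)$ of sets of states, each pair with its own set of increments. A visit to $Q_j$ raises a request, which is answered by the first visit to $P_j$ from then on. Costs, acceptance, and the classical and finitary special cases are defined as above. Rabin conditions are the complements of classical Streett conditions. A \emph{Muller automaton} has a family $\F\subseteq2^Q$ and accepts a run if the set $\Inf$ of states it visits infinitely often is in $\F$.

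\subsection{Delay Games}

Let $f\colon\nats\to\nats\setminus\set0$ be a \emph{delay function} and $L\subseteq\Sigma^\omega$. In round $i=0,1,\ldots$ of the game $\delaygame{L}$, Player~$I$ appends $f(i)$ letters to an input word over $\SigmaI$, and then Player~$O$ appends one letter to an output word over $\SigmaO$. The \emph{outcome} is the word over $\Sigma$ that pairs the two, and Player~$O$ wins the play if it is in $L$. Strategies may depend on the whole history. A player wins the game if he or she has a strategy that wins every play.

The \emph{lookahead} of $f$ is $\sup_i\,(f(0)+\cdots+f(i)-i)$. We call $f$ \emph{constant} if $f(i)=1$ for all $i>0$, in which case its lookahead is $f(0)$. The cost of a strategy for Player~$O$ is the supremum of the costs of the runs on its outcomes. \emph{Determining the winner} means deciding, given $\aut$, whether Player~$O$ wins $\delaygame{L(\aut)}$ for some $f$.

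We use two facts about parity games on finite graphs. One of the players has a positional winning strategy~\cite{EJ91}. Also, a game with $v$ vertices and fewer than $\log v$ priorities can be solved in time polynomial in $v$~\cite{CJKLS17}. By adding dummy vertices, a game with priorities in $\set{0,\ldots,h}$ can therefore be solved in time polynomial in $v$ and $2^h$.

\section{The Splitting Game}
\label{sec_split}

In this section, we present the reduction behind both of our upper bounds. It does not refer to the acceptance condition, which is handled by a device that summarizes finite runs.

\subsection{Trackers}

A \emph{tracker} for $\aut$ is a finite set $X$ of \emph{tokens} with the following structure. Every token has a \emph{mode}, a state in $Q$, and a \emph{priority} in $\set{0,\ldots,h}$. There is an initial token $x_I$ with state $q_I$. The set $X$ is partitioned into linearly ordered \emph{slots}, and the tokens of a slot share their mode and state. Each slot has at most $t$ tokens and each mode has at most $s$ slots. Intuitively, larger tokens are better for Player~$O$.

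Furthermore, there are three kinds of \emph{operations}, all of them maps from $X$ to $X$: a \emph{step} $x\mapsto x\cdot a$ for each $a\in\Sigma$, the \emph{checkpoint} $\cp$, and a non-empty set of \emph{options}. We require the following.
\begin{description}
\item[(A1)] Steps keep the mode and update the state by $\delta$. The other operations keep the state.
\item[(A2)] Steps and options do not decrease the priority.
\item[(A3)] The mode of $\cp(x)$ depends only on the mode and the priority of $x$. For each option $o$, the mode of $o(x)$ depends only on the mode of $x$.
\end{description}
Fix a tracker and let
\[
d=(t+1)^{2s}\qquad\text{and}\qquad\varphi=h+1+\lceil\log s\rceil .
\]

A \emph{trace} on $w\in\Sigma^\omega$ factorizes $w$ into non-empty finite \emph{segments} $w_0w_1\cdots$ and processes them starting from $x_I$. For each segment, it possibly applies $\cp$, then applies the steps for the letters of the segment, and finally applies one option. After every single operation, the token may be \emph{improved}, i.e., replaced by a larger token of the same slot. A trace without improvements is \emph{exact}.

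A checkpoint \emph{emits} the priority of the token it is applied to. A \emph{block} is the part of a trace between two consecutive checkpoints, and we say that it emits the priority emitted at its end. A trace is \emph{even} (\emph{odd}) if it has infinitely many checkpoints and the largest priority emitted infinitely often is even (odd).

\subsection{The Game}

A \emph{profile} is a non-empty set of tokens of one mode with at most one token per slot. For a set $Y$ of tokens of one mode, $\best(Y)$ contains the largest token of $Y$ from each slot that $Y$ meets. For $a\in\SigmaI$, define
\[
P\cdot a=\best(\set{x\cdot(a,b)\mid x\in P,\ b\in\SigmaO}),
\]
and extend this to words over $\SigmaI$ letter by letter. Including the empty set, there are at most $(t+1)^s=\sqrt d$ profiles per mode. Let $\nu$ be the total number of profiles.

The positions of the delay-free \emph{splitting game} $\game$ are the profiles, and the initial one is $\set{x_I}$. A round starting in $P$ is played as follows.
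\begin{enumerate}
\item Player~$I$ partitions $P$ into two possibly empty parts $P_0$ and $P_1$. A part is \emph{uniform} if it is non-empty and all its tokens have the same priority. Let $P_i'=\best(\cp(P_i))$ if $P_i$ is uniform, and $P_i'=P_i$ otherwise.
\item Player~$I$ picks a pair $(R_0,R_1)$ that is equal to $(P_0'\cdot u,P_1'\cdot u)$ for infinitely many $u\in\SigmaI^*$.
\item Player~$O$ picks a non-empty part $P_i$ and an option $o$. The next position is $\best(o(R_i))$.
\end{enumerate}
If the chosen part is uniform, then the round \emph{has a checkpoint} and its priority is the common priority of that part. Otherwise, its priority is $0$. Player~$O$ wins if the largest priority of infinitely many rounds is even. By (A1) and (A3), the next position is again a profile.

\begin{remark}
\label{rem_pump}
For every $u\in\SigmaI^d$, the pair $(P_0'\cdot u,P_1'\cdot u)$ is a legal choice. Indeed, two of the $d+1$ prefixes of $u$ yield the same pair, and the infix between them can be repeated arbitrarily often.
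\end{remark}

\begin{lemma}
\label{lem_solve}
One of the players wins $\game$. Given the tracker, the winner can be computed in time polynomial in $|X|$, $|\Sigma|$, $d$, $2^h$, and the number of options.
\end{lemma}

\begin{proof}
There are at most $|X|\sqrt d$ positions, each with at most $2^s\le\sqrt d$ partitions. For each partition, the input letters induce a graph on at most $d$ pairs. The legal pairs are those reachable from $(P_0',P_1')$ by a path through a cycle. Thus, we can construct $\game$ as a finite parity game and solve it within the stated time.\qed
\end{proof}

Next, we transfer strategies from $\game$ to the delay game. Player~$O$ simulates a play in which she chooses the partitions herself. She uses them to force checkpoints and to narrow down her past moves by bisection.

\begin{lemma}
\label{lem_O}
Let Player~$O$ win $\game$, and let $f$ be constant with $f(0)=2\varphi d$. Then she has a strategy in $\delaygame{L(\aut)}$ such that every outcome has an exact even trace with the following properties.
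\begin{enumerate}
\item Every block has at most $2\varphi d$ letters.
\item For every odd $p$, among consecutive blocks that all emit priorities at most $p$, at most $\nu$ emit $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Player~$O$ cuts the input into words $u_0,u_1,\ldots$ of length $d$ and simulates a play of $\game$, in which her own moves follow a positional winning strategy. In round $j$, she lets Player~$I$ pick the pair obtained from $u_j$, which is legal by Remark~\ref{rem_pump}.

The operator $\best$ only discards tokens. Hence, for every token $y$ of the position after round $j$, we can fix a \emph{parent} $x$ in the chosen part and a word $v\in\SigmaO^d$ with the following property: $y$ is obtained from $x$ by applying $\cp$ if the round has a checkpoint, then the steps for the pairing of $u_j$ and $v$, and then the chosen option.

It remains to specify the partitions. We group the rounds into \emph{phases} of length $\varphi$.
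\begin{itemize}
\item In each of the first $\lceil\log s\rceil$ rounds of phase $i$, let $Y$ contain those tokens of the first position of the phase that have a descendant in the current position. Player~$O$ divides $Y$ into two sets of size at most $\lceil|Y|/2\rceil$ and partitions the current position according to the ancestors of its tokens. Initially $|Y|\le s$. So, after these rounds, all tokens descend from a single token $z_i$ of the first position of the phase.
\item In each of the remaining $h+1$ rounds, $P_0$ consists of the tokens of numerically smallest priority. If such a round has no checkpoint, then $P_1$ was chosen and the smallest priority increases, due to (A2). This cannot happen $h+1$ times in a row. So, every phase has a checkpoint.
\end{itemize}

We have $z_0=x_I$, and $z_{i+1}$ descends from $z_i$. The words $v$ along this line of descent form an output word, which Player~$O$ plays. Her output for phase $i$ is determined by $z_{i+1}$, and thus by the first $(i+2)\varphi d$ input letters. She needs it from round $i\varphi d$ of the delay game on, when exactly that many letters are available.

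The line of descent is an exact trace on the outcome, and it emits the priorities of the rounds with a checkpoint. Hence, it is even, and it has the first property because every phase has a checkpoint. If the second property failed, then two rounds of priority $p$ would start in the same position, with no larger priority in between. By repeating this cycle, Player~$I$ would beat the positional winning strategy.\qed
\end{proof}

A \emph{policy} selects the option for each segment of a trace. It may depend on the trace and the letters before that segment, and on the checkpoint at the start of the segment, if there is one.

\begin{lemma}
\label{lem_I}
Let Player~$I$ win $\game$. For every delay function $f$ and every policy, he has a strategy in $\delaygame{L(\aut)}$ such that every outcome has an odd trace that obeys the policy.
\end{lemma}

\begin{proof}
Player~$I$ simulates a play of $\game$ in which he follows a winning strategy. He realizes the pair picked in round $j$ by a non-empty word $u_j$ with $|u_j|\ge f(0)+\cdots+f(n_j-1)$, where $n_j=|u_0\cdots u_{j-1}|$. This is possible, as infinitely many words realize the pair. In the delay game, he plays $u_0u_1\cdots$. By the choice of $|u_j|$, he knows the first $n_j$ output letters before he has to produce any letter of $u_{j+1}$.

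Along with the play, we construct a trace whose $j$-th segment pairs $u_j$ with the actual output letters. The invariant is that the token $x_j$ at the start of segment $j$ belongs to the position at the start of round $j$. This holds for $x_0=x_I$, and $x_j$ will depend only on the first $n_j$ output letters.

In round $j$, Player~$I$ lets Player~$O$ pick the part $P_i$ that contains $x_j$. The trace applies a checkpoint if, and only if, this part is uniform. He also lets her pick the option $o$ prescribed by the policy. Both choices are known to him in time to define $u_{j+1}$. The trace then applies the steps of segment $j$ and the option $o$. After each operation, it improves the token to the one in the same slot of the corresponding profile. This profile is $P_i'$ after a checkpoint, $P_i'\cdot u$ after the steps for a prefix $u$ of $u_j$, and $\best(o(R_i))$ after the option. The required token exists by the definition of $\best$, so the invariant is preserved.

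The trace emits the priorities of the rounds with a checkpoint, and all other rounds have priority $0$. As Player~$I$ wins the simulated play, the trace is odd.\qed
\end{proof}

\section{Parity Conditions with Costs}
\label{sec_costs}

We now prove our main upper bound. Two ingredients come from the delay-free setting~\cite{CHH09,FZ14}: it suffices to remember the largest open request, and Player~$I$ starts afresh whenever he has exceeded a growing bound on the cost.

\begin{theorem}
\label{thm_costs}
Let $\aut$ be a parity automaton with costs with $n$ states and colors in $[k]$, and let
\[
\Lambda=2\,(k+5+\lceil\log3n\rceil)\,(k+2)^{12n}.
\]
Exactly one of the following holds.
\begin{enumerate}
\item Player~$O$ wins $\delaygame{L(\aut)}$ for the constant $f$ with $f(0)=\Lambda$, with a strategy of cost $k^{\bigo(n)}$.
\item Player~$I$ wins $\delaygame{L(\aut)}$ for every $f$.
\end{enumerate}
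Which one holds can be decided in time $k^{\bigo(n)}|\Sigma|^{\bigo(1)}$.
\end{theorem}

\begin{proof}
Let $K$ be the odd number in $\set{k+1,k+2}$. We define a tracker with a single mode. Its tokens are the triples $(q,r,p)$, where $q$ is the state, $r$ is $0$ or an odd color, and $p\le K+2$ is the priority. The initial token is $(q_I,0,0)$. For a color $c$, let
\[
U_c(r)=\begin{cases}
r&\text{if }c\le r,\\
c&\text{if $c>r$ and $c$ is odd,}\\
0&\text{if $c>r$ and $c$ is even.}
\end{cases}
\]
Let $q'=\delta(q,a)$ and $c=\Omega(q')$. The step for $a$ maps $(q,r,p)$ to $(q',U_c(r),\max\set{p,g})$, where
\[
g=\begin{cases}
K+1&\text{if $c>r$ (a \emph{progress step}),}\\
K&\text{if $c\le r$ and the transition is an increment,}\\
c&\text{otherwise.}
\end{cases}
\]
The checkpoint sets $p$ to $0$. The options are the identity and the \emph{reset} $(q,r,p)\mapsto(q,0,K+2)$. Every state has three slots, for $p\le K$, for $p=K+1$, and for $p=K+2$. Within a slot, a token is larger if its $r$ is smaller, and ties are broken by the reward order on $p$.

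Conditions (A1)--(A3) hold, and we can take $s=3n$, $t=(k+1)(k+3)$, and $h=k+4$. Then $d=(k+2)^{12n}$ and $2\varphi d=\Lambda$. By Lemma~\ref{lem_solve}, it suffices to show that the first statement holds if Player~$O$ wins $\game$ and that the second one holds if Player~$I$ wins $\game$.

At each point of a trace, let $\hat r$ be the largest open request raised after the most recent reset, or after the initial position if there has been no reset. Let $\hat r=0$ if there is no such request. On entering a state of color $c$, the value $\hat r$ changes to $U_c(\hat r)$. Each $U_c$ is monotone, and improvements do not increase $r$. Hence, $r\le\hat r$ holds in every trace, with equality in exact traces.

\medskip
First, let Player~$O$ win $\game$, and consider a trace provided by Lemma~\ref{lem_O}. A block containing a reset emits $K+2$, so at most $\nu$ blocks do. Consider a request raised after all these blocks, and the period during which it is open. Every progress step in this period either answers the request or increases $r$. So, at most $k$ of the blocks contained in the period emit $K+1$. By the second property of the trace, at most $(k+1)\nu$ of them emit $K$. The other blocks contained in the period have no increments. Taking into account two partial blocks, the period has at most
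\[
b=(k+(k+1)\nu+2)\cdot\Lambda=k^{\bigo(n)}
\]
increments.

If all these requests are answered, then the run has cost at most $b$. If one of them is never answered, then there are only finitely many progress steps and increments. In that case, almost every block emits its largest color. As the trace is even, the run satisfies the classical parity condition. So, almost all requests are answered, and the cost is again at most $b$.

\medskip
Now, let Player~$I$ win $\game$. We apply Lemma~\ref{lem_I} with the following policy: reset if some request raised after the most recent reset has been open during more increments than there have been resets so far. Consider an outcome and its odd trace. If there are infinitely many resets, then the run has arbitrarily late requests with arbitrarily large cost-of-response and is rejecting. So, assume that there are only finitely many.

Then $K+2$ is emitted only finitely often, since only resets lead into the slots of that priority. As the trace is odd, the even priority $K+1$ is emitted only finitely often as well. After a progress step, the priority stays at least $K+1$ until the next checkpoint. Hence, there are only finitely many progress steps. From some point on, $r$ is therefore changed only by improvements, and so it stabilizes at some value $r^*$.

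All later colors are at most $r^*$. Thus, $\hat r\ge r^*\ge1$ is a request that is never answered. It does not trigger another reset, so the run has only finitely many increments. Consequently, almost every step has $g=c$, and almost every improvement keeps $r$ and increases $p$ in the reward order. By Remark~\ref{rem_reward}(1), almost every block with largest color $c$ emits a priority $p\sqsupseteq c$. As the trace is odd, Remark~\ref{rem_reward}(3) shows that the run violates the classical parity condition. So, it is rejecting.\qed
\end{proof}

\section{Muller Conditions}
\label{sec_muller}

In this section, we apply the splitting game to Muller automata. Here, we exploit that the number of modes has no influence on the lookahead.

The \emph{Zielonka tree}~\cite{Zie98,DJW97} of $\F$ has a root labeled by $Q$. A node labeled by $S$ has one child for each maximal non-empty $S'\subsetneq S$ such that exactly one of $S$ and $S'$ is in $\F$. The \emph{height} of the tree is the maximal number of nodes on a branch, which is at most $n$.

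\begin{theorem}
\label{thm_muller}
Let $\aut$ be a Muller automaton with $n$ states whose Zielonka tree has height at most $k$, where $2\le k\le n+1$, and let
\[
\Lambda=2\,(k+2+\lceil\log n\rceil)\,(k+3)^{2n}.
\]
Either Player~$O$ wins $\delaygame{L(\aut)}$ for the constant $f$ with $f(0)=\Lambda$, or Player~$I$ wins $\delaygame{L(\aut)}$ for every $f$. Which one holds can be decided with $2^n$ membership tests for $\F$ and additional time $k^{\bigo(n)}|\Sigma|^{\bigo(1)}$.
\end{theorem}

\begin{proof}
Give the nodes at depth $i\ge0$ the priority $H-i$, where $H\in\set{k,k+1}$ is chosen such that a node has even priority if, and only if, its label is in $\F$. All these priorities are positive. Order the children of each node.

For a branch $B$, let $\lev_B(q)$ be the priority of the deepest node on $B$ whose label contains $q$. If $B$ has an inner node of priority $p$, let $\nxt(B,p)$ be the leftmost branch through the child of this node that cyclically follows the child on $B$. Otherwise, let $\nxt(B,p)=B$. In both cases, the nodes of priority at least $p$ are retained. This is the usual update of the parity automaton associated with the tree~\cite{DJW97,CCF21}, but we apply it only at checkpoints.

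The tokens are the tuples $(B,e,q,p)$ with mode $(B,e)$, state $q$, and priority $p$. Here, the \emph{floor} $e$ is $0$ or odd, and $e\le p\le H$. The initial token is $(B,0,q_I,0)$ for the leftmost branch $B$. The operations are
\begin{align*}
(B,e,q,p)\cdot a&=(B,e,q',\max\set{p,\lev_B(q')})&&\text{for }q'=\delta(q,a),\\
\cp(B,e,q,p)&=(\nxt(B,p),0,q,0),\\
o_{e'}(B,e,q,p)&=(B,\max\set{e,e'},q,\max\set{p,e'})&&\text{for every floor }e'.
\end{align*}
There is one slot for each mode and state, ordered by the reward order on $p$. Conditions (A1)--(A3) hold, and we can take $s=n$, $t=k+2$, and $h=k+1$. Then $2\varphi d=\Lambda$.

A branch is determined by how many of its labels contain each state, so there are at most $k^n$ branches. Thus, the tree and the tracker can be constructed, and $\game$ can be solved, within the stated time. It remains to transfer winning strategies.

Consider a trace with infinitely many blocks. For block $i$, let $B_i$ be its branch, $S_i$ the set of states it enters, $\lambda_i=\max_{q\in S_i}\lev_{B_i}(q)$, $e_i$ the floor at its end, and $p_i$ the priority it emits. An induction along the block using Remark~\ref{rem_reward}(1) yields
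\begin{equation}
\label{eq_dom}
\max\set{\lambda_i,e_i}\sqsubseteq p_i ,
\end{equation}
with equality if the trace is exact. Let $p^*=\limsup p_i$, and suppose that almost all $i$ satisfy the following.
\begin{description}
\item[(a)] $\lambda_i\le p^*$.
\item[(b)] If $p_i=p^*$, then $\lambda_i=p^*$ or $\lambda_{i-1}=p^*>p_{i-1}$.
\end{description}
We claim that the run is then accepting if, and only if, $p^*$ is even.

By (a), for large $i$, the branch $B_i$ has a node of priority $p^*$ whose label contains $S_i$. Since $p_i\le p^*$ for large $i$, this is eventually always the same node $v$. So, the label of $v$ contains $\Inf$. If $v$ has children, then the child on $B_i$ advances cyclically whenever $p_i=p^*$ and stays the same whenever $p_i<p^*$. By (b), each time it advances, its label fails to contain $S_i$ or $S_{i-1}$. These sets are subsets of $\Inf$ for large $i$. Hence, no child of $v$ has a label containing $\Inf$. By the maximality of the children, $\Inf$ is in $\F$ if, and only if, the label of $v$ is. This proves the claim.

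\medskip
Let Player~$O$ win $\game$, and consider an exact even trace provided by Lemma~\ref{lem_O}. We have $p_i=\max\set{\lambda_i,e_i}$, which gives (a). As $p^*$ is even and positive, it is not a floor. So, $p_i=p^*$ implies $\lambda_i=p^*$, which gives (b). Hence, the run is accepting.

\medskip
Let Player~$I$ win $\game$. We apply Lemma~\ref{lem_I} with the following policy: if $\lambda_i>p_i$, then use $o_{\lambda_i}$ in the first segment of block $i+1$, and use $o_0$ in all other situations. This is well-defined. Indeed, if $\lambda_i>p_i$, then $\lambda_i>e_i$, and so $\lambda_i$ is odd by (\ref{eq_dom}) and Remark~\ref{rem_reward}(2). Thus, $e_{i+1}=\lambda_i$ if $\lambda_i>p_i$, and $e_{i+1}=0$ otherwise.

Consider an odd trace obeying this policy, and let $i$ be large. If $\lambda_i>p^*$, then $p_{i+1}\ge e_{i+1}=\lambda_i>p^*$, which is impossible. So, (a) holds. If $p_i=p^*$, then $\max\set{\lambda_i,e_i}\ge p^*$ by (\ref{eq_dom}) and Remark~\ref{rem_reward}(2). Both values are at most $p^*$, so $\lambda_i=p^*$ or $e_i=p^*$. The latter means $\lambda_{i-1}=p^*>p_{i-1}$. So, (b) holds and the run is rejecting.\qed
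\end{proof}

The theorem applies to every representation of $\F$ that admits membership tests in exponential time. Together with the $\exptime$-hardness for safety automata~\cite{KZ16}, we obtain the following.

\begin{corollary}
Determining the winner is $\exptime$-complete for Streett automata, for Rabin automata, and for Muller automata whose condition is given by a Boolean formula or circuit. In all cases, lookahead $2^{\bigo(n\log n)}$ suffices, regardless of the size of the acceptance condition.
\end{corollary}

\section{Matching Lower Bounds}
\label{sec_lower}

Next, we show that the exponent $n\log k$ cannot be improved. The idea is that the parity condition can compare two numbers that the automaton never stores at the same time.

All automata in this section and the next one have an accepting sink $\top$, a rejecting sink $\bot$, a state $\st D$, and an input letter $\#$. The state $\st D$ loops on all other input letters. The letter $\#$ leads from $\st D$ to the initial state, which starts a new \emph{session}, and from all states other than $\st D$ and $\bot$ to $\top$. In parity automata, $\top$ and $\st D$ have color $2$ and $\bot$ has color $1$. In Streett automata, $\bot$ raises a request, $\top$ and $\st D$ raise none, and none of the three answers any. Note that, for every delay function, Player~$I$ learns after finitely many rounds that the run has reached $\st D$.

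\subsection{Lookahead}

We generalize the bad $j$-pairs of~\cite{KZ16}, which are the case $\kappa=1$ of the following definition. A letter $(j,v)\in[m]\times[\kappa]$ has \emph{rank} $j$ and \emph{value} $v$. A \emph{bad pair} in a word is an occurrence of $(j,v)$ followed by one of $(j,v')$ with $v\le v'$, such that only ranks below $j$ occur in between.

\begin{lemma}
\label{lem_badpair}
The longest words over $[m]\times[\kappa]$ without a bad pair have length $(\kappa+1)^m-1$.
\end{lemma}

\begin{proof}
In such a word, the values of the letters of rank $m$ decrease. So, there are at most $\kappa$ of these letters, and they separate at most $\kappa+1$ words over $[m-1]\times[\kappa]$ without a bad pair. The upper bound follows by induction. It is attained by $Z_m$, where $Z_0$ is empty and
$Z_j=Z_{j-1}\,(j,\kappa)\,Z_{j-1}\,(j,\kappa-1)\cdots Z_{j-1}\,(j,1)\,Z_{j-1}$.\qed
\end{proof}

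\begin{theorem}
\label{thm_lower}
Let $m\ge2$, $\kappa\ge1$, and $N=(\kappa+1)^m$. There is an automaton $\aut$ with $3m+2\kappa+4$ states, colors in $[2\kappa]$, and an alphabet of size polynomial in $m$ and $\kappa$ such that, for every choice of increments,
\begin{itemize}
\item Player~$O$ wins $\delaygame{L(\aut)}$ for the constant $f$ with $f(0)=N+1$, but
\item Player~$I$ wins $\delaygame{L(\aut)}$ for every $f$ with lookahead at most $N$.
\end{itemize}
If all transitions are increments, then every winning strategy for Player~$O$, for any $f$, has cost at least $N$.
\end{theorem}

\begin{proof}
An input letter other than $\#$ has a rank, a value, and a \emph{tag} in $[m]$. The tag is \emph{correct} if it is the rank of the preceding letter. An output letter consists of a rank and one of the commands \emph{wait}, \emph{open}, and \emph{check}. Besides $\top$, $\bot$, and $\st D$, there are the following states, for $j\in[m]$ and $v\in[\kappa]$. We describe their transitions on letters other than $\#$.
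\begin{itemize}
\item The initial state $\st S$ has color $2$. It moves to $\st W_j$, where $j$ is the rank picked by Player~$O$.
\item $\st W_j$ has color $1$. On an input letter of rank $j$ and value $v$, it moves to $\st E_v$ if Player~$O$ opens and to $\st C_j$ if she checks. In all other cases, it loops.
\item $\st C_j$ has color $1$. It moves to $\bot$ if the tag is $j$, and to $\top$ otherwise.
\item $\st G_j$ has color $1$. It loops on ranks below $j$ and moves to $\bot$ on ranks above $j$. On rank $j$ and value $v$, it moves to $\st X_v$.
\item $\st E_v$ has color $2v-1$. On a letter with tag $j$, it has the same successor as $\st G_j$.
\item $\st X_v$ has color $2v$ and moves to $\st D$.
\end{itemize}

Let $f(0)=N+1$. At the start of a session, Player~$O$ sees the current input letter and the next $N$ ones. If one of these letters is $\#$, then she waits and the run reaches $\top$. Otherwise, if one of the last $N-1$ tags is incorrect, then she picks the rank of the letter preceding it and checks at that letter, which leads to $\top$. Otherwise, the next $N$ letters contain a bad pair $(j,v),(j,v')$ by Lemma~\ref{lem_badpair}. She picks $j$ and opens at the first letter of the pair. The run passes through $\st E_v$ and $\st X_{v'}$, and $2v'$ answers all requests of the session. Thus, every request is answered within $N+1$ steps, and even the finitary condition is satisfied.

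Now, let the lookahead be at most $N$. Player~$I$ always uses correct tags. He begins each session with an arbitrary letter other than $\#$, followed by $Z_m$. These are $N$ letters, so he learns the rank $j$ picked by Player~$O$ before he needs another one. He continues with letters of a fixed rank different from $j$ until he learns that $\st D$ has been reached, and then he plays $\#$.

The run never reaches $\top$. If some session does not reach $\st D$, then the run eventually sees only color $1$. A session that does reach $\st D$ passes through $\st E_v$ and $\st X_{v'}$ on two letters of rank $j$ with only smaller ranks in between. Both letters belong to $Z_m$, so $v>v'$, and the largest color of the session is the odd number $2v-1\ge3$. Hence, even the classical parity condition is violated.

For the last claim, let Player~$I$ begin each session in the same way and continue with letters other than $\#$, with correct tags. Once he learns that $\st D$ has been reached, he plays $N$ more such letters and then $\#$. Against a winning strategy, every session reaches $\st D$. If it enters some $\st X_{v'}$ while $Z_m$ is read, then the request $2v-1\ge3$ stays open during at least $N$ steps in $\st D$. If not, then the first request of the session stays open for at least $N$ steps.\qed
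\end{proof}

Given a large $n$ and $2\le k\le n$, let $\kappa=\lfloor\min\set{k/2,n/4}\rfloor$ and $m=\lfloor(n-2\kappa-4)/3\rfloor$. Then $\kappa+1\ge\max\set{2,k/4}\ge k^{1/3}$ and $m\ge n/6-2$, so $N=k^{\Omega(n)}$. Also, a classical parity condition with $k$ colors is a Streett and a Rabin condition, and its Zielonka tree has height at most $k$. Thus, Theorems~\ref{thm_costs} and~\ref{thm_muller} are tight.

\begin{corollary}
For $2\le k\le n$ and at most $n$ states, the worst-case constant lookahead needed by Player~$O$ is $k^{\Theta(n)}$. This holds for classical parity automata, finitary parity automata, and parity automata with costs with at most $k$ colors. It also holds for Streett, Rabin, and Muller automata whose Zielonka tree has height at most $k$.
\end{corollary}

\subsection{Running Time}
\label{subsec_time}

We simulate alternating Turing machines in a way that is reused in Section~\ref{sec_streett}. As in~\cite{KZ16,WZ22}, Player~$I$ writes the configurations and repeats them to bridge the delay, while Player~$O$ looks for errors.

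Fix a space-bounded alternating machine $\tm$ with binary branching that halts on every branch, and an input. We write configurations as words in $V^m$, with the control state attached to the cell under the head. In each step, the existential player picks a bit $e$ and then the universal player picks a bit $u$, one of which is irrelevant. The successor configuration is computed by a local rule $\Delta_{e,u}\colon V^3\to V$ from each cell and its neighbors, where cells beyond the ends are blank. Halting configurations are repeated forever. Thus, $\tm$ accepts if, and only if, the existential player can forever avoid the \emph{rejecting symbols}, i.e., those containing a rejecting state. We add a rule $\Delta_{\mathrm{copy}}$, which changes nothing.

The \emph{honest input} of a session is an infinite sequence of \emph{rows} of equal length. Row $i$ consists of a header and $m$ \emph{entries}, which describe a configuration $C_i$. Row $0$ has a special header and describes the initial configuration. Every later header is either \emph{copy} or a bit $u$, at the discretion of Player~$I$. At every header other than \emph{copy}, Player~$O$ outputs a bit. If row $i>0$ has the header \emph{copy}, then $C_i=C_{i-1}$. If it has the header $u$, then $C_i$ is obtained by applying $\Delta_{e,u}$ to $C_{i-1}$, where $e$ is the last bit she output before this header. The automaton stores her last bit and the rule of the current row.

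Each session starts in \emph{normal operation}, which raises no requests. Here, the automaton performs some \emph{direct checks}, which the honest input passes, and moves to $\top$ if one of them fails. Otherwise, it moves to $\bot$ on reading a rejecting symbol. Player~$O$ may end normal operation by starting a \emph{test}, during which rejecting symbols are ignored. We need the following properties.
\begin{description}
\item[(T1)] If the first deviation from the honest input escapes the direct checks, then Player~$O$ can start a test in the same or the preceding row that ends with the deviating entry, either in $\top$ or in $\st D$ with all requests of the session answered.
\item[(T2)] On the honest input, every test ends in $\bot$, or in $\st D$ with an open request that $\st D$ does not answer.
\end{description}

\begin{lemma}
\label{lem_tm}
Let $\aut$ be a finitary parity or Streett automaton of this form that satisfies (T1) and (T2). If $\tm$ accepts, then Player~$O$ wins $\delaygame{L(\aut)}$ for some constant $f$. Otherwise, Player~$I$ wins it for every $f$.
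\end{lemma}

\begin{proof}
If $\tm$ accepts, then Player~$O$ picks her bits according to a winning strategy for the existential player, so no honest row contains a rejecting symbol. With a lookahead of three rows, she notices the first deviation of a session in time. If it escapes the direct checks, then she starts the test from (T1). Every session therefore stays in normal operation forever, reaches $\top$, or reaches $\st D$ with all its requests answered within a bounded number of steps. Hence, the run is accepting.

If $\tm$ rejects, then Player~$I$ plays the honest input. He uses the header \emph{copy} until he has learned the last bit of Player~$O$, and then picks $u$ according to a winning strategy for the universal player. A rejecting symbol eventually appears. So, by (T2), every session reaches $\bot$, or reaches $\st D$ with an open request. When he learns that the $i$-th session has reached $\st D$, he plays $i$ more letters and then $\#$. Thus, the run ends in $\bot$ or has infinite cost.\qed
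\end{proof}

\begin{theorem}
\label{thm_time}
There is an $\varepsilon>0$ such that no deterministic algorithm determines the winner for classical parity automata with $n$ states in time $2^{\varepsilon n\log n}|\Sigma|^{\bigo(1)}$.
\end{theorem}

\begin{proof}
By the time hierarchy theorem~\cite{HS65}, some language is decidable in time $2^{\ell\log\ell}$ on inputs of length $\ell$, but not in time $2^{(\ell\log\ell)/2}$. It is accepted by an alternating machine in space $\bigo(\ell\log\ell)$~\cite{CKS81}. By grouping $\Theta(\log\ell)$ cells into one, we obtain $V=[\kappa]$ with $\kappa\le\ell$ and $m=\bigo(\ell)$. We reduce the language in polynomial time to delay games with $\bigo(\ell)$ states, which proves the theorem.

Entry $j$ of row $i$ is the single letter
\[
(j,\ C_i(j),\ C_{i-1}(j-1),\ C_{i-1}(j),\ C_{i-1}(j+1)),
\]
where $C_{-1}=C_0$. The direct checks cover the order of headers and indices, the blanks beyond the ends, and all of row $0$. They also verify that the second component results from the last three by the current rule. This takes $\bigo(m)$ states. A first deviation that escapes these checks is an entry $j$ of some row $i>0$ that claims a wrong value $v'$ for $v=C_{i-1}(j+\sigma)$, for some $\sigma\in\set{-1,0,1}$.

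To start a test, Player~$O$ marks an entry and announces an offset $\sigma$ and a direction, either $v<v'$ or $v>v'$. Consider the first direction, and let $v$ be the second component of the marked entry. The automaton moves to a state of color $2v+1$, which stores only $v$, $\sigma$, and the direction. From the next letter, it recovers the index $j+\sigma$ of the marked entry, which is $m$ if that letter is a header. It moves to $\bot$ if $j\notin[m]$. Otherwise, it forgets $v$, waits for entry $j$ of the next row, and reads the value $v'$ claimed there for cell $j+\sigma$. It then moves to $\st D$ via a state of color $2v'$. For the other direction, $v$ and $v'$ are replaced by $\kappa+1-v$ and $\kappa+1-v'$ in these colors. All remaining states except $\bot$ have color $2$. Altogether, there are $\bigo(m+\kappa)$ states.

The request of a test is answered if, and only if, the announced inequality holds. This yields (T1) and (T2), so Lemma~\ref{lem_tm} applies to the finitary condition. Its conclusion also holds for the classical condition. For Player~$O$, this is immediate. For Player~$I$, note that $v=v'$ on the honest input, so the largest color of every session that reaches $\st D$ is odd.\qed
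\end{proof}

\section{Streett Conditions with Costs}
\label{sec_streett}

For Streett automata with costs with $n$ states and $k$ pairs, lookahead $2^{n^42^{3k}+1}$ suffices and determining the winner is in $\twoexp$~\cite{Z17}. In this section, we show that the second exponential is unavoidable in both bounds.

We use pairs indexed by $(l,b)\in[n]\times\set{0,1}$. A word $y\in\set{0,1}^n$ is \emph{stored} by raising the request $(l,y(l))$ when its $l$-th bit is read. It is \emph{released} by answering these requests instead. After some words have been stored and one word $y$ has been released, no request is open if, and only if, all stored words are equal to $y$.

Zimmermann~\cite{Z17} used such requests to make Player~$O$ copy a binary number in a game about bad pairs, but this binds only strategies of optimal cost. What makes it binding for all strategies is the state $\st D$, in which Player~$I$ can make any open request arbitrarily expensive.

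\begin{theorem}
\label{thm_streettlookahead}
For every $n\ge1$, there is a finitary Streett automaton $\aut$ over a fixed alphabet with $\bigo(n)$ states and $2n$ pairs such that
\begin{itemize}
\item Player~$O$ wins $\delaygame{L(\aut)}$ for some constant $f$, but
\item Player~$I$ wins $\delaygame{L(\aut)}$ for every $f$ with lookahead at most $n\,(2^{2^n}-2)$.
\end{itemize}
\end{theorem}

\begin{proof}
During a session, both players write bits. In groups of $n$, most significant bit first, these encode numbers $x_0,x_1,\ldots$ of Player~$I$ and $y_0,y_1,\ldots$ of Player~$O$. She may mark a group at its first bit. The automaton verifies $x_i=y_i$ for the first two marked groups and $x_i<y_i$ for the groups in between, and it moves to $\bot$ if this fails. It stores every $y_i$ before the second marked group, releases the $y_i$ of that group, and then moves to $\st D$. For this, it needs the index of the current bit and constantly many further bits of memory.

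We apply Lemma~\ref{lem_badpair} with $\kappa=1$ and the $2^n$ numbers as ranks. Let $N=2^{2^n}$. With $f(0)=nN$, Player~$O$ sees $nN$ letters at the start of a session. If one of them is $\#$, then she marks nothing and the run reaches $\top$. Otherwise, she sees a bad pair of some rank $j$. She writes $j$ in every group and marks the pair. All requests are answered within $nN$ steps, so she wins.

Now, let the lookahead be at most $n(N-2)$. Player~$I$ begins each session with the $N-1$ numbers of $Z_{2^n}$, and he learns $y_0$ before they are used up. He then repeats a number different from $y_0$, so his numbers contain no bad pair of rank $y_0$. When he learns that the $i$-th session has reached $\st D$, he plays $i$ more bits and then $\#$.

If some session does not reach $\st D$, then infinitely many requests are never answered. If a session does reach $\st D$, then the numbers of Player~$O$ up to the second mark are not all equal, since the marks would otherwise identify a bad pair of rank $y_0$. So, a request is open in $\st D$, and it stays open for at least $i$ steps in the $i$-th session. In both cases, the run is rejecting.\qed
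\end{proof}

\begin{theorem}
\label{thm_streetthard}
Determining the winner is $\twoexp$-complete for finitary Streett automata and for Streett automata with costs.
\end{theorem}

\begin{proof}
Membership is shown in~\cite{Z17}. Every language in $\twoexp$ is accepted by an alternating machine in exponential space~\cite{CKS81}. So, we use the simulation of Section~\ref{subsec_time} with a fixed set $V$ and $m=2^n$, where $n$ is polynomial in the length of the input.

The cells have the addresses $0,\ldots,2^n-1$. An entry consists of the $n$ bits of its address, least significant bit first, followed by the symbol of the cell. The direct checks cover this syntax and the symbols of row $0$. They also verify that each row starts with address $0$ and ends with the first entry whose address is $1^n$. A first deviation that escapes them is either a wrong address bit in an entry that is not the first of its row, or a wrong symbol in a row $i>0$. There is one test for each case.

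In an \emph{address test}, Player~$O$ marks an address bit. By keeping track of the carry, the automaton knows the corresponding bit of the incremented address. It remembers this bit and its index. It moves to $\top$ if the next entry has the opposite bit at that index, and to $\bot$ if the bit agrees or the row ends first.

In a \emph{symbol test}, Player~$O$ marks an entry at its first bit, and then an entry of the next row. The address of the first one is stored and that of the second one is released. The automaton remembers the symbols of the first entry and of its two neighbors, for which it always keeps the last symbol read. It applies the rule of the next row to these three symbols. If the result differs from the symbol of the second marked entry, then it moves to $\st D$. If they agree, or if the next row ends without a mark, then it moves to $\bot$.

A wrong address bit is exposed by marking the same bit of the preceding entry. A wrong symbol is exposed by marking its entry and the entry with the same address in the preceding row, which leaves no request open. This shows (T1). On the honest input, every address test ends in $\bot$. A symbol test reaches $\st D$ only if the two addresses differ, which leaves a request open. This shows (T2). The automaton can be constructed in polynomial time, so Lemma~\ref{lem_tm} completes the proof.\qed
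\end{proof}

\section{Conclusion}
\label{sec_conc}

We have shown that the lookahead needed in delay games with parity conditions is $k^{\Theta(n)}$, with or without costs. The same bound holds for Muller conditions, with the height of the Zielonka tree in place of the number of colors. For Streett conditions, on the other hand, costs increase both the lookahead and the complexity by one exponential. This closes the gaps for classical and quantitative Streett conditions left in~\cite{Z17}, and the one for Muller conditions raised in~\cite{Z22,WZ22}.

Some finer questions remain. Our bounds match only up to the constant factor in the exponent. Theorems~\ref{thm_lower} and~\ref{thm_time} use alphabets of polynomial size, and we do not know whether they hold for a fixed alphabet. Finally, for Muller conditions given as an explicit list of sets, we have proved membership in $\exptime$ but not hardness.

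\end{document}
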